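\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\mathsf d}
\newcommand{\tA}{\widetilde A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal stability bounds for network indices\\ defined by matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many measures of centrality and communicability are entries of a function $f(A)$ of an adjacency matrix. Pozza and Tudisco proved that the effect of an edge perturbation on such an entry decays exponentially with the graph distance $\delta$ from the perturbed edges. Their rate is set by a convex set $\Omega$ containing the fields of values of both the original and the perturbed matrix. We show that the rate depends only on a convex set $K$ containing the field of values of the original matrix, however large the perturbation is. More precisely, the variation is at most an absolute constant times the error of best polynomial approximation of $f$ on $\Omega$ with weight $e^{-\delta g_K}$, where $g_K$ is the Green function of the exterior of $K$. This bound is optimal for every $f$ and every $\delta$. It is attained up to a factor depending only on the shape of $K$ when $K$ has interior points and complex edge weights are allowed, and up to an absolute factor by undirected networks with nonnegative weights when $f$ has nonnegative Taylor coefficients.
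\end{abstract}

\section{Introduction}
A standard way to rank the nodes of a network, or to measure how well two nodes communicate, is to count the walks between them with weights that decrease with the length. The resulting indices are entries of $f(A)$, where $A$ is the adjacency matrix and $f$ is typically the exponential or a resolvent \cite{EH}. They are expensive to compute, while network data change in time and contain errors. It is therefore useful to know in advance how much an index can move when some edges are modified.

Pozza and Tudisco \cite{PT} gave an answer in terms of shortest-path distances. Let $\tA$ be the modified matrix, and let $\delta$ be the distance from node $k$ to the modified edges plus the distance from these edges to node $\ell$. They proved that $f(\tA)_{k\ell}-f(A)_{k\ell}$ decays exponentially in $\delta$, at the rate of the Faber series of $f$ on a convex set $\Omega$ containing the fields of values of $A$ and $\tA$. They also asked whether the exponent in their estimate can be increased. As in the theory of banded matrices \cite{BB}, the Faber series can be replaced by a best approximation. With the recent proofs of Crouzeix's conjecture \cite{Jin,LS}, this gives the bound $4E_\delta(f,\Omega)$, where $E_\delta$ is the error of best uniform approximation by polynomials of degree $\delta$. To our knowledge this is the strongest general estimate available. The related polynomial approximation bounds for low-rank updates \cite{BKS,BCKS} also use a set containing both fields of values, and the bounds in \cite{CK,Sch} concern infinitesimal perturbations.

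In this work we determine the largest possible variation up to constant factors. Let $K\subseteq\Omega$ be a convex set containing the field of values of $A$ only. Let $w$ be the modulus of the exterior conformal map of $K$, extended by $1$ on $K$. We prove that
\[
 |f(\tA)_{k\ell}-f(A)_{k\ell}|\le C\min_{\deg p\le\delta}\ \max_{z\in\Omega}\frac{|f(z)-p(z)|}{w(z)^{\delta}}
\]
with an absolute constant $C$, and we give matching lower bounds. Since $w\ge1$, the minimum never exceeds $E_\delta(f,\Omega)$. It can be exponentially smaller, because its decay rate is that of $E_\delta(f,K)$. For resolvents, the principle that decay is governed by the unperturbed region is familiar from arguments of Combes--Thomas type \cite{CT}. The contribution here is a bound for all analytic functions that is optimal at each distance and needs no smoothness or separation of $K$ and $\Omega$.

The paper is organized as follows. Section~\ref{sec:net} fixes the notation, and Section~\ref{sec:mot} introduces the weighted approximation problem. Section~\ref{sec:faber} collects what we need about Faber polynomials. Section~\ref{sec:main} contains the upper bound, explicit estimates for the exponential and the resolvent, and the lower bounds. Section~\ref{sec:ex} compares the estimates on an example.

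\section{Network properties and matrix functions}\label{sec:net}
To $A=(a_{ij})\in\C^{N\times N}$ we associate the directed graph $G$ on $\{1,\dots,N\}$ having an edge from $i$ to $j$ whenever $a_{ij}\ne0$. Loops are allowed. We call $A$ a \emph{network} if its entries are nonnegative, and an \emph{undirected network} if it is also symmetric. The length of a shortest walk from $i$ to $j$ is $\dist_G(i,j)\in[0,\infty]$, and distances to or from a set of nodes are defined by taking minima. Given a second matrix $\tA=(\tilde a_{ij})$, the sources and the tips of the modified edges form the sets
\[
 S=\{i: a_{ij}\ne\tilde a_{ij}\text{ for some }j\},\qquad T=\{j: a_{ij}\ne\tilde a_{ij}\text{ for some }i\}.
\]

We write $e_i$ for the canonical vectors, $\|\cdot\|$ for the Euclidean and spectral norms, $\rho(A)$ for the spectral radius, and $\F(A)=\{x^*Ax:\|x\|=1\}$ for the field of values. The polynomials of degree at most $n$ form the space $\Pol_n$. We put $\|g\|_X=\sup_X|g|$ and $E_n(f,X)=\min_{p\in\Pol_n}\|f-p\|_X$. A function is analytic on a compact set if it is analytic in a neighborhood of it, and $H^\infty(X)$ is the space of bounded analytic functions on an open set $X$. Crouzeix and Palencia \cite{CP} proved that
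\begin{equation}\label{eq:CP}
 \|h(A)\|\le(1+\sqrt2)\,\|h\|_{\F(A)}\quad\text{for every $h$ analytic on }\F(A).
\end{equation}
The constant is now known to be $2$ \cite{Jin,LS}, but \eqref{eq:CP} suffices for our proofs.

Throughout, $K\subseteq\Omega$ are compact convex subsets of $\C$, the set $K$ is not a point, $d_1,d_2$ are nonnegative integers, and $\delta=d_1+d_2$.

\begin{definition}
A configuration $(A,\tA,k,\ell)$, of any size $N$, is \emph{admissible} if
\[
 \F(A)\subseteq K,\qquad\F(\tA)\subseteq\Omega,\qquad\dist_G(k,S)\ge d_1,\qquad\dist_G(T,\ell)\ge d_2 .
\]
For $f$ analytic on $\Omega$, its \emph{variation} is $\Delta(f)=f(\tA)_{k\ell}-f(A)_{k\ell}$. The supremum of $|\Delta(f)|$ over all admissible configurations is denoted by $\W(f)$.
\end{definition}

Let $\phi$ map $\C\setminus K$ conformally onto $\{|u|>1\}$, with $\phi(z)/z\to1/\gamma>0$ at infinity, and let $\psi=\phi^{-1}$. The number $\gamma$ is the capacity of $K$. We set
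\[
 w=|\phi|\ \text{ on }\C\setminus K,\qquad w=1\ \text{ on }K,\qquad K_\tau=\{z:w(z)\le\tau\}\quad(\tau>1).
\]
The function $w$ is continuous, and $\log w$ is the Green function of $\C\setminus K$ with pole at infinity. Each $K_\tau$ is convex and has the exterior map $\phi/\tau$. The same objects for $\Omega$ are written $\phi_\Omega$, $\psi_\Omega$, $\Omega_\tau$.

\section{Motivations}\label{sec:mot}
The main theorem of \cite{PT} states that, if $f$ is analytic on $\Omega_\tau$, then
\begin{equation}\label{eq:PT}
 |\Delta(f)|\le\frac2\pi\,\frac{\tau}{\tau-1}\,\frac{\mu_\tau(f)}{\tau^{\delta+2}},\qquad
 \mu_\tau(f)=\int_{|u|=\tau}|f(\psi_\Omega(u))|\,|du| .
\end{equation}
It rests on the fact that $\Delta(p)=0$ for $p\in\Pol_\delta$. The same fact and Crouzeix's inequality give
\begin{equation}\label{eq:best}
 |\Delta(f)|\le4E_\delta(f,\Omega),
\end{equation}
which implies \eqref{eq:PT} up to a factor $2$.

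Both estimates treat a strong local modification, such as the insertion of a clique, as if it had been made everywhere. For $r_\alpha(z)=(1-\alpha z)^{-1}$ they decay like $|\phi_\Omega(1/\alpha)|^{-\delta}$, and this rate tends to $1$ as the field of values of $\tA$ approaches $1/\alpha$. However, a walk from $k$ to $\ell$ that uses a modified edge must make at least $\delta$ steps in the unmodified part of the graph. One expects each of these steps to reduce the influence of a point $z\in\Omega\setminus K$ by the factor $1/w(z)$. This suggests the following quantity.

\begin{definition}
The \emph{weighted error} of a function $f$ analytic on $\Omega$ is
\[
 \E_\delta(f)=\min_{p\in\Pol_\delta}\big\|(f-p)\,w^{-\delta}\big\|_\Omega .
\]
\end{definition}

Clearly $E_\delta(f,K)\le\E_\delta(f)\le E_\delta(f,\Omega)$. Our aim is to show that $\E_\delta(f)$ is the true size of $\W(f)$.

\section{Faber polynomials}\label{sec:faber}
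The Faber polynomial $\Phi_n$ of $K$ is the polynomial part of $\phi^n$ at infinity. A function $f$ analytic on $K_\tau$ has the expansion \cite{Sue}
\[
 f=\sum_{j\ge0}f_j\Phi_j\ \text{ on }K,\qquad f_j=\frac1{2\pi i}\int_{|u|=\tau}f(\psi(u))\,u^{-j-1}\,du .
\]
We shall often use the maximum principle in the following form. If $F$ is analytic on $\C\setminus K$, $F(z)=O(|z|^n)$ at infinity and $\limsup_{z\to K}|F(z)|\le M$, then $|F|\le Mw^n$. A special case is the Bernstein--Walsh inequality
\begin{equation}\label{eq:BW}
 |p|\le\|p\|_K\,w^n\quad\text{on }\C,\qquad p\in\Pol_n .
\end{equation}

The following known properties depend on the convexity of $K$.

\begin{theorem}[\cite{KP} for (i) and (ii), \cite{Bec} for (iii)]\label{thm:faber}
\begin{enumerate}
\item[(i)] If $\sum|c_j|<\infty$, then $\|\sum_{j\ge1}c_j\Phi_j\|_K\le2\max_{|u|=1}|\sum_{j\ge1}c_ju^j|$. In particular $\|\Phi_n\|_K\le2$.
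\item[(ii)] $|\Phi_n-\phi^n|\le1$ on $\C\setminus K$. In particular the zeros of $\Phi_n$ lie in $K$.
\item[(iii)] If $\F(A)\subseteq K$, then $\|\Phi_n(A)\|\le2$.
\end{enumerate}
\end{theorem}

We combine (i) with the classical Poisson and Fej\'er kernels to obtain two approximation lemmas whose constants do not depend on $K$.

\begin{lemma}\label{lem:in}
If $b$ is analytic and $|b|\le1$ in the interior of $K_\tau$, then $E_{n-1}(b,K)\le2/(\tau^n-1)$ for all $n\ge1$.
\end{lemma}
\begin{proof}
By continuity in $\tau$ we may assume that $b$ is analytic on $K_\tau$. Let $a_j$ be the Fourier coefficients of $b(\psi(\tau e^{i\theta}))$ and let $r=1/\tau$, so that $b=\sum_{j\ge0}r^ja_j\Phi_j$ on $K$. Put
\[
 m_j=\frac{r^n}{1-r^{2n}}\big(r^{|j-n|}-r^{n+|j|}\big),\qquad j\in\mathbb Z .
\]
Then $m_j=0$ for $j\le0$ and $m_j=r^j$ for $j\ge n$. Hence $\sum_{j\ge1}m_ja_j\Phi_j$ differs from $b$ by an element of $\Pol_{n-1}$. The numbers $r^{|j|}$ are the Fourier coefficients of the Poisson kernel, which is positive and has mean $1$. Therefore
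\[
 \Big|\sum_jm_ja_je^{ij\theta}\Big|\le\frac{r^n(1+r^n)}{1-r^{2n}}=\frac1{\tau^n-1},
\]
and Theorem~\ref{thm:faber}(i) gives the claim.
\end{proof}

\begin{lemma}\label{lem:out}
Suppose that $d:=d_1\ge\max\{d_2,1\}$. Let $F$ be analytic on $\C\setminus K$ with $|F|\le w^\delta$. Then there is a polynomial $R=\sum_{i=1}^3P_iQ_i$, with $P_i\in\Pol_{d_1}$ and $Q_i\in\Pol_{d_2}$, such that
\[
 \sum_{i=1}^3\|P_i\|_K\|Q_i\|_K\le C_1,\qquad|F-R|\le C_1w^{d/4}\ \text{ on }\C\setminus K,
\]
where $C_1=2601$.
\end{lemma}
\begin{proof}
Let $n=\lfloor d/4\rfloor+1$. We first show that if $|F|\le w^d$, then some $P\in\Pol_d$ satisfies
\begin{equation}\label{eq:one}
 \|P\|_K\le8,\qquad|F-P|\le9w^{n-1}.
\end{equation}
In this case $F(\psi(u))=\sum_{j\le d}a_ju^j$, and the $a_j$ are the Fourier coefficients of a function bounded by $1$ on the unit circle. The multiplier $v_j=\sum_{i=1}^4\max\{0,1-|j-in|/n\}$ is a sum of four shifted Fej\'er multipliers, so $|\sum_jv_ja_ju^j|\le4$ on the circle. Moreover $v_j=0$ for $j\le0$, and $v_j=1$ for $n\le j\le d$. Thus $P=\sum_{j=1}^dv_ja_j\Phi_j$ has $\|P\|_K\le8$ and $F-P=O(|z|^{n-1})$ at infinity. The maximum principle yields \eqref{eq:one}.

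Next suppose that $|F|\le w^{d+c}$ for an integer $0\le c\le d_2$. Apply \eqref{eq:one} to $F\phi^{-c}$. Then $\|P\|_K\|\Phi_c\|_K\le16$, and by \eqref{eq:BW} and Theorem~\ref{thm:faber}(ii),
\[
 |F-P\Phi_c|\le|F\phi^{-c}-P|\,w^c+|P|\,|\phi^c-\Phi_c|\le9w^{c+n-1}+8w^d\le17w^{d+c'},
\]
where $c'=\max\{0,c+\lfloor d/4\rfloor-d\}\le c$. Starting from $c=d_2\le d$, one application gives $c'\le\lfloor d/4\rfloor$, and a second one, to the remainder divided by $17$, gives the value $0$. The remainder is then bounded by $17^2w^d$, and we apply \eqref{eq:one} to it, with $Q_3=1$. The sum of the norms is at most $16+17\cdot16+17^2\cdot8=2600$, and the final remainder is at most $9\cdot17^2w^{d/4}$.
\end{proof}

\section{Main results}\label{sec:main}
We first prove that $\W(f)\le C\,\E_\delta(f)$. We then prove reverse inequalities for general matrices, for undirected networks and for directed networks.

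\subsection{Upper bounds}
The graph enters only through the following factorized form of the walk-counting lemma of \cite{PT}.

\begin{lemma}\label{lem:loc}
For an admissible configuration, $P\in\Pol_{d_1}$ and $Q\in\Pol_{d_2}$, we have $e_k^TP(\tA)=e_k^TP(A)$ and $Q(\tA)e_\ell=Q(A)e_\ell$. Consequently $\Delta(p)=0$ for $p\in\Pol_\delta$, and
\begin{equation}\label{eq:loc}
 (PhQ)(\tA)_{k\ell}=e_k^TP(A)\,h(\tA)\,Q(A)e_\ell
\end{equation}
whenever $h(\tA)$ is defined.
\end{lemma}
\begin{proof}
For $j<d_1$ the row $e_k^TA^j$ vanishes on $S$, so $e_k^TA^j\tA=e_k^TA^{j+1}$. Induction gives $e_k^T\tA^j=e_k^TA^j$ for $j\le d_1$. The columns are treated in the same way. Finally, every monomial in $\Pol_\delta$ is a product $PQ$.
\end{proof}

In view of \eqref{eq:loc}, we want to write a function bounded by $w^\delta$ on $\Omega$ as a sum of products $PhQ$, with $P,Q$ bounded on $K$ and $h$ bounded on $\Omega$. The obvious tool is the additive splitting of an analytic function by Cauchy integrals. That splitting is not uniformly bounded when the boundaries are close; see \cite{HNO}. For convex curves, however, the real part of the Cauchy integral of a bounded real density is bounded. This is the double-layer estimate used in \cite{DD,CP}, and taking exponentials turns it into a bounded multiplicative splitting.

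\begin{lemma}\label{lem:split}
Let $X$ be a bounded open convex set. Let $Y$ be either a bounded open convex set meeting $X$, or the complement of a compact convex subset of $X$ with nonempty interior. Put $U=X\cap Y$. Every $\eta\in H^\infty(U)$ can be written on $U$ as
\[
 \eta=\sum_{j=1}^\infty h_jb_j,\qquad h_j\in H^\infty(X),\quad b_j\in H^\infty(Y),\quad\|b_j\|_Y\le1,\quad\sum_j\|h_j\|_X\le42\|\eta\|_U .
\]
\end{lemma}
\begin{proof}
Assume $\|\eta\|_U\le1$. The boundary $\partial U$ consists of one or two convex curves. Hence $\eta$ has nontangential boundary values almost everywhere and is their Cauchy integral \cite[Chapter~10]{Dur}. Split $\partial U$ into $\Gamma_X=\partial U\cap\partial X$ and $\Gamma_Y=\partial U\setminus\Gamma_X\subseteq\partial Y$, with the orientation of $\partial U$. Define
\[
 u_X(z)=\frac1{2\pi i}\int_{\Gamma_X}\frac{\Re\eta(\zeta)}{\zeta-z}\,d\zeta\quad(z\in X),\qquad
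 u_Y(z)=\frac1{2\pi i}\int_{\Gamma_Y}\frac{\Re\eta(\zeta)}{\zeta-z}\,d\zeta\quad(z\in Y),
\]
and define $v_X,v_Y$ in the same way from $\Im\eta$. We have $\Re u_X(z)=\frac1{2\pi}\int_{\Gamma_X}\Re\eta(\zeta)\,d\arg(\zeta-z)$. Along a closed convex curve not passing through $z$, the total variation of $\arg(\zeta-z)$ is at most $2\pi$. Thus the real parts of $u_X,v_X$ on $X$ and of $u_Y,v_Y$ on $Y$ are bounded by $1$ in modulus.

On $U$ put $u=u_X+u_Y$ and $v=v_X+v_Y$, so that $\eta=u+iv$. Then $|\Re u|,|\Re v|\le2$. Since $\Im u=\Im\eta-\Re v$ and $\Im v=\Re u-\Re\eta$, we also have $|\Im u|,|\Im v|\le3$. Hence $|u|,|v|\le4$. For $|s|\le4$ we have $|8\sinh(s/8)-s|\le8\sinh(1/2)-4<1/4$. It follows that
\[
 \eta_1=8\sinh(u/8)+8i\sinh(v/8)\qquad\text{satisfies}\qquad\|\eta-\eta_1\|_U\le\tfrac12 .
\]
The function $\eta_1$ is a linear combination, with coefficients of modulus $4$, of the four products $e^{\pm u_X/8}e^{\pm u_Y/8}$ and $e^{\pm v_X/8}e^{\pm v_Y/8}$. Each factor is bounded by $e^{1/8}$ on its own domain. So $\eta_1$ has a representation of the required form with $\sum\|h_j\|_X\le16e^{1/4}<21$. Repeat the argument with $\eta-\eta_1$, and so on, and sum the geometric series.
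\end{proof}

The next lemma applies this splitting twice, once with each type of set $Y$.

\begin{lemma}\label{lem:weight}
Suppose that $K$ has interior points and lies in a bounded open convex set $X$. Let $L$ be a linear functional on $H^\infty(X)$ such that
\begin{equation}\label{eq:L}
 |L(PhQ)|\le\|P\|_K\|h\|_X\|Q\|_K\qquad(P\in\Pol_{d_1},\ h\in H^\infty(X),\ Q\in\Pol_{d_2}).
\end{equation}
Then $|L(g)|\le C_0\|gw^{-\delta}\|_X$ for all $g\in H^\infty(X)$, with an absolute constant $C_0$.
\end{lemma}
\begin{proof}
The case $\delta=0$ is trivial, so by symmetry we assume $d:=d_1\ge\max\{d_2,1\}$. Let $\kappa_s$ be the norm of $L$ with respect to $\|gw^{-s}\|_X$. It is finite, because $w$ is bounded on $X$ and $|L(h)|\le\|h\|_X$. All series below converge uniformly on $X$, so $L$ can be applied termwise.

\emph{Step 1.} We claim that, with $C_2=1+42C_1$,
\begin{equation}\label{eq:s1}
 \kappa_\delta\le C_2(1+\kappa_{d/4}).
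\end{equation}
Let $|g|\le w^\delta$ on $X$. Lemma~\ref{lem:split} with $Y=\C\setminus K$ gives $g\phi^{-\delta}=\sum h_jb_j$ on $X\setminus K$, with $\|b_j\|_Y\le1$ and $\sum\|h_j\|_X\le42$. Let $R_j$ be the polynomial that Lemma~\ref{lem:out} associates with $b_j\phi^\delta$, and put $g_1=g-\sum h_jR_j\in H^\infty(X)$. By \eqref{eq:L}, $|L(g-g_1)|\le42C_1$. On $K$ we have $|g_1|\le1+42C_1$. On $X\setminus K$ we have $g_1=\sum h_j(b_j\phi^\delta-R_j)$, so $|g_1|\le42C_1w^{d/4}$. Hence $|L(g_1)|\le C_2\kappa_{d/4}$, and \eqref{eq:s1} follows.

\emph{Step 2.} We claim that, for every $\beta\ge2$,
\begin{equation}\label{eq:s2}
 \kappa_{d/4}\le84\beta+\frac{126}\beta\,\kappa_\delta .
\end{equation}
Let $|g|\le w^{d/4}$ on $X$. Define $\tau$ by $\tau^{d/4}=\beta$, and let $Y$ be the interior of $K_\tau$. Since $|g|\le\beta$ on $X\cap Y$, Lemma~\ref{lem:split} gives $g=\sum h_jb_j$ there, with $\|b_j\|_Y\le1$ and $\sum\|h_j\|_X\le42\beta$. Lemma~\ref{lem:in} with $n=\lfloor d/2\rfloor+1$ provides polynomials $P_j$ of degree at most $d/2$ such that
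\[
 \|b_j-P_j\|_K\le\frac2{\beta^2-1}\le3\beta^{-2},\qquad\|P_j\|_K\le2 .
\]
By \eqref{eq:BW}, $|P_j|w^{-d}\le2w^{-d/2}\le2\beta^{-2}$ outside $Y$. The function $(b_j-P_j)\phi^{-d}$ is analytic on $Y\setminus K$. The upper limits of its modulus are at most $3\beta^{-2}$ on $\partial K$, and at most $\beta^{-4}+2\beta^{-2}$ on $\partial Y$. Therefore $|b_j-P_j|\le3\beta^{-2}w^d$ on all of $Y$.

Put $g_2=g-\sum h_jP_j$. On $X\cap Y$ we get $|g_2|w^{-d}\le42\beta\cdot3\beta^{-2}=126/\beta$. On $X\setminus Y$ we get $|g_2|w^{-d}\le\beta^{-3}+84/\beta\le126/\beta$. As $d\le\delta$, this gives $|L(g_2)|\le126\kappa_\delta/\beta$. By \eqref{eq:L}, $|L(g-g_2)|\le84\beta$, and \eqref{eq:s2} follows.

Now choose $\beta=252C_2$. Then \eqref{eq:s1} and \eqref{eq:s2} give $\kappa_\delta\le C_2(1+84\beta)+\kappa_\delta/2$. Since $\kappa_\delta$ is finite, the lemma holds with $C_0=2C_2(1+84\beta)$.
\end{proof}

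We can now prove the main theorem.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $K\subseteq\Omega$, all $d_1,d_2$, every admissible configuration and every $f$ analytic on $\Omega$,
\[
 \big|f(\tA)_{k\ell}-f(A)_{k\ell}\big|\le C\,\E_\delta(f).
\]
\end{theorem}
\begin{proof}
Let $p\in\Pol_\delta$ attain the minimum in $\E_\delta(f)$ and put $g=f-p$. Let $X$ be the open $\varepsilon$-neighborhood of $\Omega$, with $\varepsilon$ so small that $g\in H^\infty(X)$. Take $\tau>1$ with $K_\tau\subset X$. By \eqref{eq:loc} and \eqref{eq:CP}, the functional $L(h)=(1+\sqrt2)^{-3}h(\tA)_{k\ell}$ satisfies \eqref{eq:L} with $K_\tau$ in place of $K$. The weight belonging to $K_\tau$ is $\max\{1,w/\tau\}\ge w/\tau$. Hence Lemma~\ref{lem:weight} gives $|L(g)|\le C_0\tau^\delta\|gw^{-\delta}\|_X$. Letting $\tau\to1$ and then $\varepsilon\to0$, we obtain
\[
 |g(\tA)_{k\ell}|\le(1+\sqrt2)^3C_0\,\E_\delta(f).
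\]
Moreover $|g(A)_{k\ell}|\le(1+\sqrt2)\|g\|_K\le(1+\sqrt2)\E_\delta(f)$. Since $\Delta(f)=\Delta(g)$, the proof is complete.
\end{proof}

The first consequence is an estimate of the form \eqref{eq:PT} in which the level sets of $K$ replace those of $\Omega$.

\begin{corollary}\label{cor:rate}
If $f$ is analytic and $|f|\le M$ on $\Omega\cup K_\tau$, then
\[
 |\Delta(f)|\le C\,\E_\delta(f)\le CM\max\Big\{2\delta+3,\frac2{\tau-1}\Big\}\,\tau^{-\delta}.
\]
Let $\tau_f$ be the supremum of those $\tau$ for which $f$ continues analytically to $K_\tau$. Then $\limsup_{\delta\to\infty}\E_\delta(f)^{1/\delta}=1/\tau_f$, whatever $\Omega$ is.
\end{corollary}
\begin{proof}
Take $p=\sum_{j\le\delta}f_j\Phi_j$, and note that $|f_j|\le M\tau^{-j}$ and $|\Phi_j|\le2w^j$. On $K$ we have $|f-p|\le2M\tau^{-\delta}/(\tau-1)$. At the points of $\Omega\cup K_\tau$ where $w\ge\tau$ we have $|f-p|w^{-\delta}\le(2\delta+3)M\tau^{-\delta}$. On $K_\tau\setminus K$ we apply the maximum principle to $(f-p)\phi^{-\delta}$. This proves the inequality.

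A continuation of $f$ to $K_\tau$ agrees with $f$ on the convex set $\Omega\cap K_\tau$, so the upper limit is at most $1/\tau_f$. It is at least $1/\tau_f$ because $\E_\delta(f)\ge E_\delta(f,K)$ and $\limsup E_\delta(f,K)^{1/\delta}=1/\tau_f$ by the Bernstein--Walsh theorem \cite{Wal}.
\end{proof}

The value of $C$ produced by the proof is close to $10^{16}$, and we have not tried to reduce it. For the two functions most used in applications, Lemma~\ref{lem:loc} gives the improved rates directly and with small constants.

\begin{proposition}\label{prop:explicit}
Consider an admissible configuration, and let $\omega=\max_{z\in\Omega}\Re z$. Then
\[
 |\Delta(\exp)|\le4\,\|\tA-A\|\,e^{\omega}\,\frac{\gamma^\delta}{(\delta+1)!} .
\]
If $1/\alpha\notin K$ and $1/\alpha$ is not an eigenvalue of $\tA$, then, even when $1/\alpha\in\Omega$,
\[
 \big|r_\alpha(\tA)_{k\ell}-r_\alpha(A)_{k\ell}\big|\le9\,\|r_\alpha(\tA)-r_\alpha(A)\|\;w(1/\alpha)^{-\delta}.
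\]
\end{proposition}
\begin{proof}
If $f-PhQ\in\Pol_\delta$ with $P\in\Pol_{d_1}$ and $Q\in\Pol_{d_2}$, then Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:div}
 |\Delta(f)|\le\|P(A)\|\,\|h(\tA)-h(A)\|\,\|Q(A)\| .
\end{equation}
For the exponential take $P=\Phi_{d_1}$ and $Q=\Phi_{d_2}$. Then $PQ=\gamma^{-\delta}\prod_{i=1}^\delta(z-z_i)$ with $z_i\in K$. By the Hermite--Genocchi formula for the interpolation remainder, we can take
\[
 h(z)=\gamma^\delta\int\exp\Big(t_0z+\sum_{i=1}^\delta t_iz_i\Big)\,dt ,
\]
where the integral extends over the simplex $t_i\ge0$, $\sum_{i=0}^\delta t_i=1$, of measure $1/\delta!$. Duhamel's formula gives $\|e^{t\tA}-e^{tA}\|\le te^{t\omega}\|\tA-A\|$, and $\int t_0\,dt=1/(\delta+1)!$. Together with Theorem~\ref{thm:faber}(iii), this proves the first bound.

For the resolvent put $\zeta=1/\alpha$. We can take $h=r_\alpha$ whenever $P(\zeta)=Q(\zeta)=1$. Choose $P=1$ if $w(\zeta)^{d_1}\le3$. Otherwise choose $P=\Phi_{d_1}/\Phi_{d_1}(\zeta)$, as in \cite{Bec}, so that $\|P(A)\|\le2/(w(\zeta)^{d_1}-1)$ by Theorem~\ref{thm:faber}. In both cases $\|P(A)\|\le3w(\zeta)^{-d_1}$. Choose $Q$ likewise and use \eqref{eq:div}.
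\end{proof}

\subsection{Lower bounds for general matrices}
We now show that Theorem~\ref{thm:upper} cannot be improved. The first lemma turns conditions on Krylov spaces into conditions on graph distances.

\begin{lemma}\label{lem:real}
Let $M,M_1,M_2$ be matrices with $\F(M)\subseteq\Omega$ and $\F(M_1),\F(M_2)\subseteq K$. Let $x,y$ be vectors such that
\[
 y^*M^jx=0\ \ (0\le j\le\delta),\qquad y^*M^j=y^*M_1^j\ \ (j\le d_1),\qquad M^jx=M_2^jx\ \ (j\le d_2).
\]
Then $|y^*f(M)x|\le\|x\|\|y\|\,\W(f)$.
\end{lemma}
\begin{proof}
Assume $x,y\ne0$. The spaces $V_1=\operatorname{span}\{(M^*)^jy:j\le d_1\}$ and $V_2=\operatorname{span}\{M^jx:j\le d_2\}$ are orthogonal. Let $y_0,y_1,\dots$ and $x_0,x_1,\dots$ be their Gram--Schmidt bases, and complete these to an orthonormal basis, whose elements will be the nodes. Let $\tA$ be the matrix of $M$ in this basis. Let $A=A_1\oplus A_2\oplus z_0I$, where $A_i$ is the compression of $M_i$ to $V_i$ and $z_0\in K$. Then $\F(A)\subseteq K$. Take $k=y_0$ and $\ell=x_0$.

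For $j<d_2$ we have $Mx_j=M_2x_j\in\operatorname{span}\{x_0,\dots,x_{j+1}\}$. So column $x_j$ is the same in $A$ and $\tA$, and edges into $x_j$ start only at $x_0,\dots,x_{j+1}$. Hence a node at distance $j<d_2$ to $\ell$ is one of $x_0,\dots,x_j$, and it is not in $T$. Thus $\dist_G(T,\ell)\ge d_2$, and similarly $\dist_G(k,S)\ge d_1$. Finally $f(A)_{k\ell}=0$ and $f(\tA)_{k\ell}=y^*f(M)x/(\|x\|\|y\|)$.
\end{proof}

We recall a consequence of the theorems of Hahn--Banach and Carath\'eodory. A linear functional $\Lambda$ of norm at most $1$ on a finite-dimensional subspace of $C(K)$ is a finite sum $\Lambda(g)=\sum c_ig(z_i)$, with $z_i\in K$ and $\sum|c_i|\le1$. Equivalently,
\begin{equation}\label{eq:HB}
 \Lambda(g)=\lambda^*g(Z)\xi,\qquad Z\text{ diagonal with entries in }K,\quad\|\lambda\|,\|\xi\|\le1 .
\end{equation}
By \eqref{eq:BW}, this applies to $\Lambda(p)=w(\zeta)^{-n}p(\zeta)$ on $\Pol_n$, for any $\zeta\in\C$.

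Suppose now that $K$ has diameter $D$ and contains a closed disk of radius $\varrho D$, where $0<\varrho\le1/2$. The next lemma shows that an eigenvalue $\zeta\notin K$, entering with amplitude $w(\zeta)^{-d}$, can be concealed for $d$ steps.

\begin{lemma}\label{lem:hide}
Let $\zeta\notin K$ and $d\ge0$. There are matrices $B,B'$ with fields of values in $K$, and a vector $b$ with $\|b\|^2\le45/\varrho^2$, such that $x=(b,w(\zeta)^{-d})$ satisfies
\[
 (B\oplus[\zeta])^jx=(B')^jx\qquad(0\le j\le d).
\]
\end{lemma}
\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. Write $W=w(\zeta)$. Let $z_*$ be the point of $K$ nearest to $\zeta$, and let $t=|\zeta-z_*|$. Contracting $K$ towards $z_*$ by the factor $\min\{1,t/D\}$, we find a disk in $K$ of radius $r=\varrho\min\{t,D\}$ whose center $z_0$ satisfies $|\zeta-z_0|\le2t$. Applying \eqref{eq:BW} to $z-z_*$ gives $t\le DW$. Hence
\begin{equation}\label{eq:geo}
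 |\zeta-z_0|\le2t\le2Wr/\varrho .
\end{equation}

By \eqref{eq:HB}, choose $Z,\lambda,\xi$ with $\lambda^*p(Z)\xi=W^{1-d}p(\zeta)$ for $p\in\Pol_{d-1}$. Put
\[
 H=I+\tfrac14\lambda\lambda^*,\qquad B=H^{-1}\big(Z+\tfrac14z_0\lambda\lambda^*\big),
\]
and give the space on which $B$ acts the norm $\|v\|_H^2=v^*Hv$. It suffices to prove the lemma in this norm, since we can pass to orthonormal coordinates at the end. We have $v^*HBv=v^*Zv+\frac14z_0|\lambda^*v|^2$, so the field of values of $B$ in this norm lies in $K$.

Put $\xi_0=(\zeta I-Z)\xi$ and $b_0=(\zeta I-B)^{-1}H^{-1}\xi_0$. Since $H(\zeta I-B)=\zeta I-Z+\frac14(\zeta-z_0)\lambda\lambda^*$, we have
\[
 b_0=\xi-(\lambda^*b_0)\,a,\qquad a=\tfrac14(\zeta-z_0)(\zeta I-Z)^{-1}\lambda,\qquad\|a\|\le\tfrac12 .
\]
Thus $(1+\lambda^*a)\lambda^*b_0=W^{1-d}$. This gives $\frac23W^{1-d}\le|\lambda^*b_0|\le2$, then $\|b_0\|\le2$, and $\|b_0\|_H^2\le5$. Next we claim that
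\begin{equation}\label{eq:eig}
 \lambda^*B^jb_0=\zeta^j\lambda^*b_0\qquad(0\le j\le d-1).
\end{equation}
This is trivial for $d=1$. For $d\ge2$, note that $\lambda^*Z^j\xi_0=0$ for $j\le d-2$. In particular $H\xi_0=\xi_0$, so $(\zeta I-B)b_0=\xi_0$. Also $Bv=Zv$ whenever $\lambda^*v=\lambda^*Zv=0$, so $B^j\xi_0=Z^j\xi_0$ for $j\le d-2$. Hence $\lambda^*B^j(\zeta I-B)b_0=0$ for $j\le d-2$, which is \eqref{eq:eig}.

Now let $b=3b_0/\varrho$ and $\sigma=W^{-d}/(\lambda^*b)$. Then $\|b\|_H^2\le45/\varrho^2$ and $|\sigma|\le\varrho/(2W)$. By \eqref{eq:geo}, $|(\zeta-z_0)\sigma|\le r$. Define
\[
 B'(v,s)=\big(Bv,\ z_0s+(\zeta-z_0)\sigma\lambda^*v\big).
\]
This map agrees with $B\oplus[\zeta]$ on the vectors with $s=\sigma\lambda^*v$. By \eqref{eq:eig}, these include $(B\oplus[\zeta])^jx$ for $j\le d-1$, which proves the stated identity.

It remains to locate the field of values of $B'$. Put $m=\frac14|\lambda^*v|^2+|s|^2$, so that $m\ge|\lambda^*v||s|$. The squared norm of $(v,s)$ is $\|v\|^2+m$. The quadratic form of $B'$ at $(v,s)$ equals
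\[
 v^*Zv+z_0m+(\zeta-z_0)\sigma\,\bar s\,\lambda^*v=v^*Zv+z'm
\]
for some $z'$ with $|z'-z_0|\le r$. Since $z'\in K$, the Rayleigh quotient lies in $K$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $K\subseteq\Omega$, all $d_1,d_2$ and every $f$ analytic on $\Omega$, we have $\W(f)\ge E_\delta(f,K)$. If $K$ has diameter $D$ and contains a disk of radius $\varrho D>0$, then
\[
 \frac{\varrho^2}{47}\,\E_\delta(f)\le\W(f)\le C\,\E_\delta(f).
\]
\end{theorem}
\begin{proof}
Let $E=E_\delta(f,K)$. On $\Pol_\delta+\C f$ there is a functional of norm at most $1$ that vanishes on $\Pol_\delta$ and takes the value $E$ at $f$. Represent it by \eqref{eq:HB} and apply Lemma~\ref{lem:real} with $M=M_1=M_2=Z$. This gives $\W(f)\ge E$.

Let $p\in\Pol_\delta$ satisfy $\|f-p\|_K=E$. Fix $\zeta\in\Omega\setminus K$ and put $W=w(\zeta)$. Choose $Z,\lambda,\xi$ with $\lambda^*q(Z)\xi=W^{-\delta}q(\zeta)$ for $q\in\Pol_\delta$. Let $B_i,B_i',b_i$ be given by Lemma~\ref{lem:hide} for $d=d_i$. Set
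\[
 M=Z\oplus B_1^T\oplus B_2\oplus[\zeta],\qquad x=(-\xi,0,b_2,W^{-d_2}),\qquad y=(\lambda,\overline{b_1},0,W^{-d_1}).
\]
Then $\F(M)\subseteq\Omega$, and $y^*g(M)x=W^{-\delta}g(\zeta)-\lambda^*g(Z)\xi$ for every $g$ analytic on $\Omega$. In particular this expression vanishes on $\Pol_\delta$. Obtain $M_1$ from $M$ by replacing $B_1^T\oplus[\zeta]$ with $(B_1')^T$, and $M_2$ by replacing $B_2\oplus[\zeta]$ with $B_2'$. The hypotheses of Lemma~\ref{lem:real} hold, and $\|x\|^2,\|y\|^2\le2+45/\varrho^2\le46/\varrho^2$. Taking $g=f-p$, we get
\[
 W^{-\delta}|f(\zeta)-p(\zeta)|\le E+|y^*f(M)x|\le\Big(1+\frac{46}{\varrho^2}\Big)\W(f)\le\frac{47}{\varrho^2}\,\W(f).
\]
On $K$ we have $|f-p|\le E\le\W(f)$. This proves the lower bound, and the upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Undirected networks}
The matrices in Theorem~\ref{thm:lower} have complex entries, and the two-sided bound excludes segments $K$. For undirected networks, weighted paths already attain the upper bound. The use of alternation points in the proof follows the classical worst-case constructions for the Lanczos method; see, e.g., \cite{ACGMM}.

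\begin{theorem}\label{thm:und}
Let $K=[-\nu,\nu]$ and $\Omega=[-\tilde\nu,\tilde\nu]$ with $0<\nu\le\tilde\nu$, and let $d_1,d_2\ge1$. Let $f$ have nonnegative Taylor coefficients at $0$ and radius of convergence larger than $\tilde\nu$. Let $\W_u(f)$ be the supremum of $|\Delta(f)|$ over the admissible configurations in which $A$ and $\tA$ are undirected networks. Then
\[
 \tfrac1{24}\,\E_\delta(f)\le\W_u(f)\le6\,\E_\delta(f).
\]
If $d_1=d_2$, the same holds when the supremum is restricted to centralities, $k=\ell$.
\end{theorem}
\begin{proof}
By scaling we assume $\nu=1$.

\emph{Upper bound.} For $d\ge1$ we have $\Phi_d=\phi^d+\phi^{-d}$ off $K$, so $w^{2d}\le1+\Phi_d^2$ on the real line. By the spectral theorem and Lemma~\ref{lem:loc},
\[
 \|w^{d_1}(\tA)e_k\|^2\le1+\|\Phi_{d_1}(\tA)e_k\|^2=1+\|\Phi_{d_1}(A)e_k\|^2\le5,
\]
and likewise $\|w^{d_2}(\tA)e_\ell\|^2\le5$. For $g=f-p$ with $p\in\Pol_\delta$, this gives $|g(\tA)_{k\ell}|\le5\|gw^{-\delta}\|_\Omega$. Since also $|g(A)_{k\ell}|\le\|g\|_K$, the upper bound follows.

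\emph{Reduction.} Let $g$ be the even or the odd part of $f$. All our examples will satisfy $0\le A\le\tA$ entrywise, and therefore $0\le\Delta(g)\le\Delta(f)$. Since $\E_\delta$ is subadditive, it suffices to prove that $\E_\delta(g)\le12\,\W_u(f)$.

Let $m\in\{\delta+1,\delta+2\}$ have the parity of $g$, and let $p$ be the best approximation to $g$ on $K$ from $\Pol_{m-1}$. By uniqueness $p$ has the parity of $g$, so $p\in\Pol_{m-2}\subseteq\Pol_\delta$. Put $E=\|g-p\|_K$.

\emph{First example: $E\le\W_u(f)$.} Assume $E>0$. Then $g^{(m)}$ is a nonzero even series with nonnegative coefficients, so $(g-p)^{(m-1)}$ is strictly increasing on $K$. By Rolle's theorem $(g-p)'$ has at most $m-1$ zeros in $K$. With Chebyshev's theorem, this shows that $|g-p|=E$ at exactly $m+1$ points $x_0<\dots<x_m$ of $K$, with alternating signs. These points are symmetric about $0$.

Let $\mu$ be the probability measure with mass proportional to $\prod_{j\ne i}|x_i-x_j|^{-1}$ at $x_i$. Let $p_0,\dots,p_m$ be its orthonormal polynomials and $J$ its Jacobi matrix, indexed by $0,\dots,m$. Since $\mu$ is symmetric, $J$ has zero diagonal. It is therefore a weighted path with positive weights and $\rho(J)\le1$. The $m$th divided difference annihilates $\Pol_{m-1}$, which shows that $p_m(x_i)=(-1)^{m-i}$. Hence $g(J)_{0m}=\int(g-p)p_m\,d\mu=\pm E$, and the sign is positive because $g(J)\ge0$ entrywise. Take $\tA=J$, $k=0$ and $\ell=m$, and obtain $A$ by deleting the edge $\{d_1,d_1+1\}$. This configuration is admissible, and $\Delta(g)=E$.

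For centralities we fold the path. The matrix $p_m(J)$ is orthogonal, commutes with $J$, and maps $e_0$ to $e_m$. So it maps the Gram--Schmidt basis of $(J^je_0)_j$ to that of $(J^je_m)_j$, that is, $e_j$ to $e_{m-j}$. Let $\tA$ be the restriction of $J$ to the vectors fixed by this reflection, in the basis consisting of $(e_j+e_{m-j})/\sqrt2$ for $j<m/2$ and, if $m$ is even, $e_{m/2}$. Then $\tA$ is the subpath $0,\dots,d_1$ of $J$ with one more loop or pendant edge at $d_1$. Obtain $A$ by deleting that loop or edge. We have $g(\tA)_{00}=g(J)_{00}+g(J)_{0m}$ and $g(A)_{00}\le g(J)_{00}$. Thus $\Delta(g)\ge E$ for $k=\ell=0$.

\emph{Second example.} Let $1<\zeta\le\tilde\nu$ and $q=1/w(\zeta)$, so that $\zeta-1=(1-q)^2/(2q)$. Let $\mathcal L$ be the Laplacian of the unweighted path on the nodes $-d_1,\dots,d_2$. Let $\mathcal D$ be diagonal, with entry $2/(1-q)$ at the nodes $-d_1,0,d_2$ and entry $2$ elsewhere. Then $A=I-\mathcal D^{-1/2}\mathcal L\mathcal D^{-1/2}$ is an undirected network. It has a positive eigenvector with eigenvalue $1$, so $\rho(A)=1$.

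For $u_i=q^{|i|}$, the vector $((\zeta-1)\mathcal D+\mathcal L)u$ has the following entries. At an interior node $i\ne0$ it is $(2\zeta-q-q^{-1})u_i=0$. At an end node it is $((1-q)/q+1-q^{-1})u_i=0$. At node $0$ it is positive. Hence $x=\mathcal D^{1/2}u$ is a positive eigenvector, with eigenvalue $\zeta$, of $\tA=A+se_0e_0^T$ for some $s>0$. Thus $\rho(\tA)=\zeta$, and by interlacing the other eigenvalues of $\tA$ lie in $K$. Take $k=-d_1$ and $\ell=d_2$. For centralities take $k=\ell=d_2$. The configuration is admissible, and
\[
 x_kx_\ell=\frac{2q^\delta}{1-q},\qquad\|x\|^2\le\frac6{1-q}+\frac{4q^2}{1-q^2}\le\frac8{1-q}.
\]
Expanding $\Delta(g)=\Delta(g-p)$ in eigenvectors, we find $|\Delta(g)|\ge\frac14q^\delta|g(\zeta)-p(\zeta)|-2E$. Therefore
\[
 w(\zeta)^{-\delta}|g(\zeta)-p(\zeta)|\le4\big(\W_u(f)+2E\big)\le12\,\W_u(f).
\]
By parity the same holds at $-\zeta$, and on $K$ we have $|g-p|\le E$. This proves $\E_\delta(g)\le12\,\W_u(f)$.
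\end{proof}

\subsection{Directed networks}
The explicit bounds of \cite{PT} concern ellipses, disks and segments. For these sets, the exponential rate in Corollary~\ref{cor:rate} is attained with nonnegative weights, for every analytic $f$.

\begin{proposition}\label{prop:dir}
Let $K$ be the filled ellipse with center $c\ge0$, horizontal semi-axis $a>0$ and vertical semi-axis $b\in[0,a]$. Let $\W_+(f)$ be the supremum of $|\Delta(f)|$ over the admissible configurations in which $A$ and $\tA$ are networks. Then $\W_+(f)\ge|f_n|$ for every $n>\delta$. In particular $\limsup_{\delta\to\infty}\W_+(f)^{1/\delta}=1/\tau_f$.
\end{proposition}
\begin{proof}
Here $\psi(u)=c+\frac{a+b}2u+\frac{a-b}2u^{-1}$. Consider the doubly infinite tridiagonal matrix with $c$ on the diagonal, $\frac{a+b}2$ above it and $\frac{a-b}2$ below it. It is normal with spectrum $\partial K$, so its finite sections have fields of values in $K$. Let $\tA$ be the section on $-m,\dots,m$, where $m\ge n$. Obtain $A$ by deleting the edges between $d_1$ and $d_1+1$. With $k=0$ and $\ell=n$, the configuration is admissible and $f(A)_{k\ell}=0$.

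For a polynomial $p$ and large $m$, the entry $p(\tA)_{0n}$ is the coefficient of $u^n$ in $p(\psi(u))$, which is the $n$th Faber coefficient of $p$. By uniform approximation on $K$ and \eqref{eq:CP}, $f(\tA)_{0n}\to f_n$ as $m\to\infty$. The last claim follows from Corollary~\ref{cor:rate} and $\limsup|f_n|^{1/n}=1/\tau_f$.
\end{proof}

This also answers the question in \cite{PT} about the exponent. Take $\Omega=K$ and $f=\Phi_{\delta+1}$. Then $\W_+(f)\ge1$, while $\mu_\tau(f)=O(\tau^{\delta+2})$ as $\tau\to\infty$. So the exponent $\delta+2$ in \eqref{eq:PT} cannot be replaced by any larger number.

\section{An example}\label{sec:ex}
Let $G$ be an unweighted cycle, so that we can take $K=[-2,2]$. Join eight pairwise nonadjacent nodes into a clique. Then $\|\tA-A\|=7$ and $\rho(\tA)\le9$. For $\alpha=1/10$ we have $\|r_\alpha(\tA)-r_\alpha(A)\|\le10+5/4$ and $w(10)=5+\sqrt{24}>9.89$. Proposition~\ref{prop:explicit} gives
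\[
 |\Delta(r_\alpha)|\le102\cdot9.89^{-\delta}.
\]
On the other hand, the clique is a principal submatrix of $\tA$, so every admissible $\Omega$ contains $[-1,7]$. Chebyshev's formula for the best approximation of a simple pole gives
\[
 E_\delta(r_\alpha,\Omega)\ge\frac{40}{33}\Big(\frac{7+\sqrt{33}}4\Big)^{-\delta}>3.19^{-\delta}.
\]
For the centrality of a node ten steps away from the clique we have $\delta=20$. The new bound is then below $2\cdot10^{-18}$, whereas the right-hand side of \eqref{eq:best} exceeds $3\cdot10^{-10}$.

\section{Conclusion}
The largest change that a distant perturbation can cause in an entry of $f(A)$ is described by the weighted error $\E_\delta(f)$. The unperturbed matrix determines the weight, and with it the decay rate. The perturbed matrix determines only the set on which the error is measured. The upper bound holds with an absolute constant for all pairs of convex sets. Theorems~\ref{thm:lower} and~\ref{thm:und} show that it is optimal up to constant factors for general matrices when $K$ has interior points, and for undirected networks.

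Two questions remain. The best constant in Theorem~\ref{thm:upper} is unknown, and is presumably far smaller than the one obtained here. For directed networks with nonnegative weights we have proved only that the exponential rate is optimal, and only for the ellipses of Proposition~\ref{prop:dir}. For other sets $K$, the sign constraint may allow a better bound.

\end{document}
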